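\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\A}{\mathscr A}
\newcommand{\C}{\mathscr C}
\newcommand{\W}{\mathscr W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dep}{depth}

\begin{document}

\title{The unavoidable $k$-arrangements of pseudocircles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-arrangement is a set of simple closed curves in the sphere, every two of which cross exactly $k$ times. Medina, Ram\'irez-Alfons\'in and Salazar found the three unavoidable $2$-arrangements. We determine the unavoidable $k$-arrangements for every $k$. We also show that the number of curves needed to force one of size $m$ is singly exponential, namely $2^{m^{\Theta(2^k)}}$.
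\end{abstract}

\maketitle

\section{Introduction}

A \emph{pseudocircle} is a simple closed curve in the sphere. For an even integer $k\ge2$, a \emph{$k$-arrangement} is a finite set of pseudocircles in which every two meet in exactly $k$ points, all of them crossings, and no three share a point. Two $k$-arrangements are \emph{isomorphic} if a homeomorphism of the sphere takes one to the other. For each $m$ there is a unique minimal list of $k$-arrangements of size $m$ such that every sufficiently large $k$-arrangement contains a member of the list~\cite[Proposition 1]{KMS}. Its members are called \emph{unavoidable}.

\begin{theorem}[Medina, Ram\'irez-Alfons\'in and Salazar~\cite{MRS}]\label{thm:old}
The unavoidable $2$-arrangements form three families $\C^1_m$, $\C^2_m$ and $\C^3_m$.
\end{theorem}

Which are the unavoidable $k$-arrangements, and how many are there? These questions go back to the journal version of~\cite{MRS}. Kyn\v{c}l, Medina and Salazar~\cite{KMS} recently proved that for large $k$ and all $m\ge3$ their number lies between $a^k$ and $b^k$, for absolute constants $b>a>1$. They regard a full answer to the first question as out of reach. Dobbins, Holmsen and Hubard~\cite{DHH} solved the analogous problem for $x$-monotone curves.

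We answer the first question for every $k$, using the following construction.

A \emph{tile} is a square containing $p\ge1$ disjoint \emph{horizontal} arcs, which join its left and right sides, and $q\ge1$ disjoint \emph{vertical} arcs, which join its bottom and top sides. The endpoints on opposite sides match. The arcs may wind, but they meet in finitely many points, all of them crossings. Tiles are taken up to homeomorphisms that preserve each side. For instance, a tile with $p=q=1$ is an open meander.

The $m\times m$ grid cuts the triangle $\{0\le x\le y\le1\}$ into $m$ half-squares and the squares $(i,j)$, in column $i$ and row $j$, with $i<j$. To \emph{fill} the triangle, place a copy of the tile in each square. In each half-square, join the $p$ endpoint positions on its left side and the $q$ on its top side to the hypotenuse by disjoint arcs. See Figure~\ref{fig}. Each side of the triangle consists of segments $1,\dots,m$, and we direct it from $1$ to $m$. The number of \emph{ends} of arcs on one segment is the \emph{width} of the side. It is $p$ for the left side, $q$ for the top side and $p+q$ for the hypotenuse.

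\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[gray] (-3,1) rectangle (-2,2);
\draw[thick] (-3,1.25)--(-2,1.25) (-2.5,1)--(-2.5,2) (-2.25,1)--(-2.25,2);
\draw[gray] (0,0)--(0,3)--(3,3)--cycle;
\draw[gray,dotted] (0,1)--(1,1)--(1,3) (0,2)--(2,2)--(2,3);
\foreach \n/\col in {0/black,1/blue,2/red}{
\draw[\col,thick] (0,\n+.25)--(\n+.25,\n+.25) (\n+.5,\n+.5)--(\n+.5,3) (\n+.75,\n+.75)--(\n+.75,3);}
\end{tikzpicture}
\caption{A tile with $p=1$ and $q=2$, and its filled triangle for $m=3$.}\label{fig}
\end{figure}

A \emph{pattern} consists of finitely many tiles, each with its own triangle filled for $m=1$, assembled as follows. Some of the sides are paired; two sides of the same triangle may form a pair. Between paired sides we glue a \emph{strip}: a rectangle, attached so that the directions of the two sides agree, in which disjoint arcs match up all their ends. At least one of these arcs must join the two sides. To each unpaired side we glue a \emph{cap}: a rectangle in which disjoint arcs match up the ends of that side. We require that
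\begin{itemize}
\item[(P1)] the resulting surface embeds in the sphere; and
\item[(P2)] the arcs form a single closed curve.
\end{itemize}
The \emph{weight} of a pattern is the total number of crossings in its tiles. Two patterns are \emph{equal} if a bijection between equal tiles preserves the matching of the ends. A tile has at least $pq$ crossings, so there are finitely many patterns of each weight. The \emph{reverse} of a pattern is obtained by applying $(x,y)\mapsto(1-y,1-x)$ to every tile and triangle.

Given a pattern $P$ of weight $k$, fill its triangles for an arbitrary $m$, and replace each strip and cap by $m$ copies side by side. The vertical arcs of the $i$th columns, the horizontal arcs of the $i$th rows, and the arcs of the $i$th half-squares and copies form a pseudocircle $i$, by (P2). Pseudocircles $i<j$ meet only in the squares $(i,j)$. Thus we obtain a $k$-arrangement $\W_m(P)$. An arrangement isomorphic to one of these is \emph{woven}.

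\begin{theorem}\label{thm:main}
Let $k\ge2$ be even. For each $m\ge2$, the unavoidable $k$-arrangements of size $m$ are exactly the arrangements $\W_m(P)$, where $P$ is a pattern of weight $k$. If $m$ is sufficiently large in terms of $k$, then $\W_m(P)$ and $\W_m(P')$ are isomorphic if and only if $P'$ equals $P$ or its reverse.
\end{theorem}

To illustrate, we recover Theorem~\ref{thm:old}. Suppose that a pattern of weight $2$ has two tiles. By parity, the four sides of width $1$ are paired among themselves. Pairing two on the same triangle gives a M\"obius band, so two pairings remain. In both, pairing the hypotenuses violates (P1) or (P2), and capping them gives $\C^1_m$ and $\C^2_m$. If there is one tile, then up to reversal it is the tile in Figure~\ref{fig}. Its top side is capped and the other two sides are paired. Only one of the two possible strips satisfies (P2), and it gives $\C^3_m$.

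By Theorem~\ref{thm:main}, the number of unavoidable $k$-arrangements has the same value $u(k)$ for all large $m$. For this value the two bases in~\cite{KMS} can be brought arbitrarily close together.

\begin{corollary}\label{cor}
The sequence $u(k)^{1/k}$, for $k$ even, converges.
\end{corollary}

Let $f_k(m)$ be the least $N$ such that every $k$-arrangement of size $N$ has a woven subarrangement of size $m$. The paper~\cite{MRS} states the bound $f_2(m)\le2^{2^{cm^2}}$ and asks for the best bound possible. Ramsey's theorem for triples gives a doubly exponential bound for every $k$. In fact one exponential suffices.

\begin{theorem}\label{thm:bound}
For each even $k\ge2$ there are $c,C>0$ such that, for all $m\ge2$,
\[
2^{c\,m^{2^{k-1}}}\le f_k(m)\le 2^{C\,m^{5\cdot2^k}}.
\]
\end{theorem}

From now on an \emph{arrangement} is a $k$-arrangement, and $C$ denotes a constant that depends only on $k$ and may change from line to line.

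\section{Reducing Theorems~\ref{thm:main} and~\ref{thm:bound} to four lemmas}

We use intersection codes, as in~\cite{KMS,MRS}. To \emph{mark} an arrangement, orient the sphere, label the pseudocircles $1,\dots,n$, and give each an orientation and a starting point that lies on no other pseudocircle. For $i<j$ and $c\in[k]$, let $x_c(i,j)$ be the $c$th crossing with $j$ along $i$. Its \emph{sign} records from which side of $i$ the pseudocircle $j$ arrives. The \emph{code} consists of these signs and the order of the crossings along each pseudocircle. It determines the arrangement as a connected graph with a rotation system, and hence up to isomorphism.

The \emph{type} of a triple is its code, with the inherited marking. A marked arrangement is \emph{homogeneous} if all its triples have the same type. This type and the size determine its code, since two crossings on a common pseudocircle involve at most three pseudocircles.

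A \emph{natural marking} of $\W_m(P)$ is obtained by marking $\W_1(P)$, with the starting point in a strip or cap, and copying this choice to every pseudocircle. The construction immediately gives the following.

\begin{observation}\label{obs:sub}
In a natural marking, every subarrangement of $\W_n(P)$ of size $m$ has the code of $\W_m(P)$. In particular, $\W_n(P)$ is homogeneous.
\end{observation}

\begin{lemma}\label{lem:unique}
Let $P,P'$ have weight $k$. If $m$ is sufficiently large and $\W_m(P)$ is isomorphic to $\W_m(P')$, then $P'$ equals $P$ or its reverse.
\end{lemma}

\begin{lemma}\label{lem:structure}
There is an $m_0=m_0(k)\ge5$ such that every homogeneous arrangement of size $m\ge m_0$ has the code of a naturally marked $\W_m(P)$.
\end{lemma}

\begin{lemma}\label{lem:upper}
Every arrangement of size at least $2^{Cm^{5\cdot2^k}}$ has a subarrangement of size $m$ with a homogeneous marking.
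\end{lemma}

\begin{lemma}\label{lem:lower}
Let $m$ be sufficiently large and $t=\lfloor m/9k\rfloor^{2^{k-1}}$. Some arrangement of size $2^t$ has no woven subarrangement of size $m$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:bound}, assuming the lemmas]
Apply Lemmas~\ref{lem:upper} and~\ref{lem:structure} with size $\max(m,m_0)$. Together with Observation~\ref{obs:sub}, they give the upper bound on $f_k(m)$. In particular, every large arrangement contains some $\W_m(P)$. No $\W_m(P)$ can be dropped from the list, since it is the only subarrangement of size $m$ of $\W_n(P)$. Reversing $P$ merely reverses the labels of $\W_m(P)$, so Lemma~\ref{lem:unique} completes Theorem~\ref{thm:main}. The lower bound on $f_k(m)$ follows from Lemma~\ref{lem:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
An \emph{$r$-finger} is a triangle whose tile has $r$ straight horizontal arcs and two straight vertical arcs, with its top side capped, and with the $r$th and $(r+1)$st ends of its hypotenuse joined. It has weight $2r$, and it carries $r$ disjoint arcs from its left side to the other $r$ ends of its hypotenuse. So it can be inserted in any strip that has $r$ arcs running across it.

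Fix an even $\ell$. A pattern of weight $\ell$ has a side of width at most $\sqrt\ell$. After inserting a finger there if necessary, it has a cap and weight at most $\ell+2\sqrt\ell$. Take any sequence of $n=\lfloor k/(\ell+2\sqrt\ell+2)\rfloor$ patterns modified in this way. Join at least $n$ $1$-fingers in a cycle, each hypotenuse to the next left side, using enough of them to bring the total weight to $k$. For $i\le n$, pair the top side of the $i$th finger with the capped side of the $i$th pattern, replacing an outermost arc of each cap by two arcs across the new strip. The result satisfies (P1) and (P2).

We can recover the sequence from the result if we know the first finger of the cycle and which patterns were modified. Allowing for reversal, we get $u(k)\ge u(\ell)^n/(2k\,2^n)$. Hence
\[
\liminf_{k}\frac{\log u(k)}k\ge\frac{\log u(\ell)-\log2}{\ell+2\sqrt\ell+2}.
\]
Now take the upper limit in $\ell$, which is finite by~\cite{KMS}.
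\end{proof}

\section{Codes of homogeneous arrangements}

Consider a homogeneous arrangement of size at least $5$. The sign of $x_c(i,j)$ depends only on $c$, and we denote it by $\sgn(c)$. We first describe the order of the crossings. Similar descriptions appear in~\cite{DHH} and in the theory of ordered matchings~\cite{DGR}.

Let $c<c'$, and let $j,j'$ range over the labels greater than $i$. By homogeneity, one of three things happens along $i$. Either every $x_c(i,j)$ precedes every $x_{c'}(i,j')$; or $x_{c'}(i,j)$ precedes $x_c(i,j')$ whenever $j<j'$; or it does so whenever $j>j'$. In the last two cases the two sequences alternate, and we say that $c$ and $c'$ \emph{interleave}. Taking three values of $j$ shows that interleaving is transitive. It partitions $[k]$ into \emph{forward blocks}. In the same way, the crossings $x_c(h,i)$ with $h<i$ give a partition of $[k]$ into \emph{backward blocks}. The relative order of $x_c(h,i)$ and $x_{c'}(i,j)$ does not depend on $h<i<j$, and so we have the following.

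\begin{observation}\label{obs:blocks}
Every pseudocircle $i$ runs through the blocks one after another, in an order independent of $i$. In a forward block $F$ it meets the crossings $x_c(i,j)$, $c\in F$, in a fixed order, and does so for each $j>i$ in turn, with $j$ either increasing or decreasing. Backward blocks behave in the same way for the labels less than $i$.
\end{observation}

The \emph{direction} $\eps_B$ of a block $B$ is $+1$ if the labels increase and $-1$ otherwise. An edge that joins two cyclically consecutive blocks is a \emph{link}.

In $\W_m(P)$, the forward blocks correspond to the vertical arcs of the tiles and the backward blocks to the horizontal arcs. Direction $+1$ means upwards or rightwards. Within one tile, every upward vertical arc has the same algebraic intersection number $\pm1$ with every rightward horizontal arc. This gives the following.

\begin{observation}\label{obs:sum}
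Let $F$ be a forward block of $\W_m(P)$. The number $\eps_B\sum_{c\in F\cap B}\sgn(c)$ is $\pm1$, and it is the same for all backward blocks $B$ that meet $F$.
\end{observation}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
An isomorphism gives one arrangement with two homogeneous markings. Pass to a large subarrangement on which one labelling is monotone in the other. After reversing $P'$ if necessary, the labellings agree. By Ramsey's theorem we may also assume, keeping at least five pseudocircles, that in every triple the second starting points and orientations are placed in the same way relative to the first marking.

The second starting point of $i$ then compares in the same way with $x_c(i,j)$ for all $j>i$, and likewise with $x_c(h,i)$ for all $h<i$. So it lies between blocks of the first marking. Hence changing the marking only renames the elements of $[k]$, rotates and possibly reverses the cyclic sequence of blocks, and possibly reverses the sphere.

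These changes do not affect the pattern. Indeed, the arcs of a tile form a connected drawing. So the tile is determined by the order of the crossings along its arcs, read in the direction of increasing labels, and by the rotations at these crossings up to simultaneous reversal. The matching of the ends is given by the links.
\end{proof}

\section{Proof of Lemma~\ref{lem:structure}}

There are finitely many types. Choose $m_0\ge5$ so that the type of any homogeneous arrangement of size $m_0$ occurs in homogeneous arrangements of all sizes. Fix such a type, and let $\A_n$ be a homogeneous arrangement of this type and of size $n$.

We find the tiles and the strips by two applications of Euler's formula, phrased in terms of voltage graphs~\cite{GT}. Let $G$ be a finite connected graph with a rotation system, possibly with loops and parallel edges. The rotation system embeds $G$ in a closed oriented surface $\Sigma$, with discs as faces. Give each directed edge a \emph{voltage} in $\Z^d$, which changes sign when the edge is reversed. The \emph{derived graph} $\widehat G$ has vertex set $V(G)\times\Z^d$. An edge from $u$ to $v$ of voltage $g$ gives an edge from $(u,z)$ to $(v,z+g)$ for each $z$. Rotations are inherited from $G$. The voltage of a walk or a face is the sum of the voltages along it.

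\begin{proposition}\label{pro:euler}
Suppose that $d\ge1$, that the voltages of closed walks generate $\Z^d$, and that for every $n$ the subgraph $G_n$ of $\widehat G$ induced by $V(G)\times[n]^d$ has a planar rotation system. Then either $\Sigma$ is a torus and all faces have voltage zero, or $\Sigma$ is a sphere and exactly two faces have nonzero voltage.
\end{proposition}

\begin{proof}
Let $G$ have $V$ vertices, $E$ edges, $F_0$ faces of voltage zero and $F_1$ other faces. Only $O(n^{d-1})$ vertices of $G_n$ have lost an edge of $\widehat G$. Since $\widehat G$ is connected and infinite, each component of $G_n$ contains such a vertex. A facial walk of $G_n$ that avoids these vertices is a finite face of $\widehat G$, that is, a lift of a face of voltage zero. Summing Euler's formula over the components gives $(V-E+F_0)n^d=O(n^{d-1})$. So $V-E+F_0=0$, and $\Sigma$ has Euler characteristic $F_1$. This must be $0$ or $2$.
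\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
\emph{The tiles.} Form a graph on $[k]$ by drawing, for each block, a directed cycle through its elements in their order of traversal. The edge from the last element to the first is the \emph{closing edge}. Give it voltage $(0,\eps_F)$ for a forward block $F$, and $(\eps_B,0)$ for a backward block $B$. All other edges have voltage zero. The rotation at $c$ is that of a crossing of sign $\sgn(c)$.

Let $G$ be a component of this graph. By Observation~\ref{obs:blocks}, the map $(c,i,j)\mapsto x_c(i,n+j)$ embeds $G_n$ in $\A_{2n}$, preserving rotations. So Proposition~\ref{pro:euler} applies with $d=2$. In the spherical case, the voltages of closed walks would be generated by two opposite vectors, which is impossible. Hence $\Sigma$ is a torus, all faces have voltage zero, and voltage defines an isomorphism $H_1(\Sigma)\to\Z^2$.

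The forward cycles are disjoint simple closed curves of class $\pm(0,1)$, so they cut $\Sigma$ into annuli. In each annulus, just two sides of edges have a nonzero second coordinate of voltage: one closing edge on each boundary circle. Since faces have voltage zero, these two lie on a common face. Join their midpoints by an arc in that face. These arcs form a simple closed curve $\lambda$ that crosses each forward cycle once, at its closing edge, and avoids the backward cycles. Construct $\lambda'$ in the same way, with the roles exchanged.

The curves $\lambda$ and $\lambda'$ have classes $\pm(1,0)$ and $\pm(0,1)$, so they meet. Now $\lambda$ lies in a single annulus of the backward cycles, and $\lambda'$ has only one arc in that annulus. The face containing this arc contains at most one arc of $\lambda$. So we can draw the two curves to cross exactly once.

Cutting $\Sigma$ along $\lambda\cup\lambda'$ gives an oriented tile, whose vertical arcs are the forward cycles and whose horizontal arcs are the backward cycles. Up to sign, the coordinates of voltage count the signed crossings with $\lambda'$ and $\lambda$. So we can name the sides of the tile in such a way that $\widehat G$ is its periodic repetition, with the vertices $(c,i,j)$ in column $i$ and row $j$.

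\smallskip
\emph{The triangles.} For each component, fill a triangle with its tile, with $m=n$. These triangles contain all the crossings of $\A_n$ and all the edges inside blocks, with the correct rotations. For $1<i<n$, each link of pseudocircle $i$ joins two ends lying on $i$th segments. The sides involved and the positions within the segments do not depend on $i$.

The crossings in each triangle span a connected graph. In $\A_n$, contract a spanning tree of each of these graphs, and delete all remaining edges except the links of $2,\dots,n-1$. We obtain a plane graph $M_n$ with one vertex for each triangle. The same contraction can be performed inside the triangle. Hence the rotation at each vertex of $M_n$ is the order of the ends around the boundary of its triangle.

\smallskip
\emph{The strips and caps.} Form a second graph as follows. For each side of each triangle, draw a directed cycle through the ends on one segment, in their order along the side. Give its closing edge voltage $1\in\Z$, and its other edges voltage zero. Add an edge of voltage zero for each link of a single pseudocircle. Take the rotations from the oriented triangles, with links leaving outwards. Thus each side bounds a face of voltage $\pm1$.

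Let $G$ be a component. Expanding each vertex of $M_{n+2}$ into a cycle gives a plane graph that contains $G_n$. By Proposition~\ref{pro:euler}, $G$ lies in the sphere and has exactly two faces of nonzero voltage. So it involves one or two sides.

If it involves one side, its links are disjoint chords of a disc, and they form a cap. If it involves two, the links are disjoint arcs in the annulus between the two cycles, and at least one joins them. All faces in this annulus have voltage zero. So the two closing edges lie on a common face, where their voltages cancel. Cutting the annulus along an arc between them gives a strip whose two sides have the same direction.

The surface formed by the triangles, strips and caps is a thickening of a subgraph of $M_n$, with one edge for each strip. This proves (P1). The links join the blocks in a single cycle, which proves (P2). So we have a pattern $P$. Orient its curve as in $\A_n$, and start it on the link that precedes the first block. By Observation~\ref{obs:blocks}, $\W_n(P)$ then has the code of $\A_n$.
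\end{proof}

\section{Proof of Lemma~\ref{lem:upper}}

Fix an orientation and a starting point on every pseudocircle, so that each sequence of distinct pseudocircles has a code. Say that $x$ and $y$ are \emph{equivalent over} $v_1,\dots,v_j$ if $(v_1,\dots,v_j,x)$ and $(v_1,\dots,v_j,y)$ have the same code. A sequence $v_1,\dots,v_t$ \emph{approaches} $w$ if each $v_j$ is equivalent to $w$ over $v_1,\dots,v_{j-1}$. In this case $(v_i,v_j,v_\ell)$ has the type of $(v_i,v_j,w)$ whenever $i<j<\ell$.

Let $i<j$. The starting point of $v_i$ and the crossings among $v_1,\dots,v_{j-1}$ cut $v_i$ into arcs, which we call \emph{$j$-edges}. By equivalence, the $c$th crossings of $v_i$ with $v_j$ and with $w$ lie on the same $j$-edge. Let $\Pi(i,j)$ be the partition of $[k]$ according to these edges. Its parts are intervals, and it becomes finer as $j$ grows.

The pair $(i,j)$ is \emph{good} if on each $j$-edge of $v_i$ all crossings with $v_j$ precede all crossings with $w$, or vice versa. Accordingly, we say that $v_j$ or $w$ \emph{comes first} on that edge. A set $J\subseteq[t]$ is \emph{good} if all its pairs are good.

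\begin{proposition}\label{pro:sequence}
For $t\ge2$, every arrangement of size at least $2^{Ct\log t}$ contains a sequence $v_1,\dots,v_t$ that approaches some $w$ and has a good set of size at least $t/(8k+1)$.
\end{proposition}

\begin{proposition}\label{pro:small}
If $v_1,\dots,v_t$ approaches $w$ and has no homogeneous subsequence of size $m$, then every good set has size at most $Cm^{5\cdot2^k-2}$.
\end{proposition}

Lemma~\ref{lem:upper} follows by taking $t$ to be a large constant times $m^{5\cdot2^k-2}$. The first proposition is a randomized form of the Erd\H{o}s--Rado argument~\cite{ER}. The symmetry between $v_j$ and $w$ will make most pairs good.

\begin{proof}[Proof of Proposition~\ref{pro:sequence}]
Let $S_1$ be the whole arrangement, and choose $w\in S_1$ uniformly at random. Given $S_j$, choose $v_j$ uniformly from $S_j\setminus\{w\}$, stopping if this set is empty. Let $S_{j+1}$ consist of the members of $S_j\setminus\{v_j\}$ equivalent to $w$ over $v_1,\dots,v_j$. By induction, conditional on $v_1,\dots,v_{j-1}$ and $S_1,\dots,S_j$, the pair $(v_j,w)$ is a uniform ordered pair of distinct members of $S_j$.

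The new class of $x\in S_j\setminus\{v_j\}$ is determined by the code of $(v_j,x)$ and by the positions of their crossings along $v_j$ and along $x$. So there are at most $Q=2^kk!(kt)^{2k}$ classes. The probability that $|S_{j+1}|<(|S_j|-1)/(4tQ)$ is at most $1/(4t)$. Thus if $|S_1|\ge2(8tQ)^t$, the process runs for $t$ steps with probability at least $3/4$.

If $(i,j)$ is not good, then on some $j$-edge of $v_i$, one of $v_j,w$ has a crossing between two crossings of the other. By symmetry, the probability of this is at most twice the probability that $v_j$ has such a crossing between two of $w$. That event implies $\Pi(i,j+1)\ne\Pi(i,j)$, which happens fewer than $k$ times for each $i$. So the expected number of pairs that are not good is at most $2kt$. Hence some outcome runs for $t$ steps with at most $4kt$ such pairs. Tur\'an's theorem gives the good set.
\end{proof}

For the second proposition we need to control which pseudocircle comes first.

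\begin{proposition}\label{pro:side}
Let $\gamma$ be an open arc of $w$ that avoids $v_j$ and the starting point of $w$. There is a sign $s$ with the following property. Suppose that $(i,j)$ is good, that $e$ is a $j$-edge of $v_i$, and that the signs of the crossings of $\gamma$ with $e$ have nonzero sum. Then $v_j$ comes first on $e$ if and only if this sum has sign $s$.
\end{proposition}

\begin{proof}
Shorten $\gamma$ to a closed arc with the same crossings with $j$-edges, all in its interior. By equivalence, $v_j$ has an arc $\gamma'$ that crosses the same $j$-edges, in the same order and from the same sides. The arcs $\gamma$ and $\gamma'$ are disjoint.

Remove the endpoints of all $j$-edges from the sphere and pass to the universal cover, which is a plane. The $j$-edges lift to disjoint lines, each of which separates this plane. The faces of $v_1\cup\dots\cup v_{j-1}$ are discs. So if we lift $\gamma$ and $\gamma'$ starting in the same lifted face, they cross the same lines and finish in the same lifted face.

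Consider the lines that separate the initial face from the final one and lie over pseudocircles $v_i$ with $(i,j)$ good. Crossing such a line from the initial side distinguishes left and right along it. By goodness, all its crossings with the lift of $\gamma'$ are to the left of all those with the lift of $\gamma$, or all are to the right. Any two of these lines bound a band, and the two lifts contain disjoint arcs across this band. So the same alternative holds on all these lines.

Finally, if the sum for $e$ is positive, then the sum for some lift of $e$ is positive. That lift is one of our lines, and the sign tells whether $v_i$ runs along it from left to right. The same applies to a negative sum, with the opposite conclusion.
\end{proof}

The next proof alternates between removing chains and cutting intervals, a scheme in the spirit of the Ramsey theory of ordered matchings~\cite{AJKS,SZ}.

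\begin{proof}[Proof of Proposition~\ref{pro:small}]
Let $J$ be good. Losing a constant factor, assume that all pairs $(v_j,w)$ with $j\in J$ have the same code. Write $\sgn(c)$ for the sign of their $c$th crossing.

\smallskip
\emph{Coordinates.} Identify $w$, cut at its starting point, with the interval $(-1,0)$. Give each $j\in J$ the following $3k$ real \emph{coordinates}:
\begin{itemize}
\item for $c\in[k]$, the position $a_c(j)$ of $x_c(v_j,w)$ on $w$;
\item for $c\in[k]$, a point $b_c(j)$ of $w$ preceded by as many crossings with $v_1,\dots,v_{j-1}$ as precede $x_c(v_j,w)$ on $v_j$;
\item the \emph{index} $j$ itself;
\item for $c\in[k-1]$, a number $\theta_c(j)>j$ such that, for $j<\ell\le t$, the elements $c$ and $c+1$ share a part of $\Pi(j,\ell)$ exactly when $\ell<\theta_c(j)$.
\end{itemize}
We choose all these numbers distinct. Consider the triple $(v_i,v_j,w)$, where $i<j$ are in $J$. The order of its crossings along $w$ is found by comparing $a(i)$ with $a(j)$. By equivalence, the order along $v_j$ is found by comparing $a(i)$ with $b(j)$. The order along $v_i$ is determined by $\Pi(i,j)$, found by comparing $\theta(i)$ with $j$, and by which pseudocircle comes first in each part.

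\smallskip
\emph{Divisions.} A \emph{division of level $L$} of a nonempty set $I\subseteq J$ is a set of $L$ numbers that cut the line into $L+1$ open \emph{cells}, so that each coordinate lies in the same cell for all $j\in I$, and every cell contains a coordinate. Thus $L<3k$, and $\{0\}$ is a division of $J$ of level $1$.

Fix a division of $I$. An \emph{$a$-cell} is a cell that contains some $a_c$; we also regard it as the set of these $c$. The $a$-cells and the cell of the index are \emph{active}. The \emph{span} of $j$ in a cell is the convex hull of its coordinates there. Let $\eps$ assign a sign $\eps_B$ to each $a$-cell $B$. Write $i\prec_\eps j$ if the span of $j$ lies entirely on side $\eps_B$ of the span of $i$ in each $a$-cell $B$, and entirely to its right in the cell of the index. This is a partial order.

For pairs $i\prec_\eps j$, all the comparisons listed above have fixed outcomes. In particular $\Pi(i,j)$ is the partition $\Pi$ that joins $c$ to $c+1$ exactly when $\theta_c$ is outside the cell of the index.

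By Ramsey's theorem there is a constant $C_0$ such that any $C_0$ of the $v_j$ contain a homogeneous subsequence of size $m_0$. Call $\eps$ \emph{feasible} if $\prec_\eps$ has a chain of size $C_0$. In the resulting homogeneous subsequence, the forward blocks are the parts of $\Pi$, and the backward blocks are the $a$-cells, with directions $\eps$. By Lemma~\ref{lem:structure}, Observation~\ref{obs:sum} applies to them.

\smallskip
\emph{Chains of a feasible order have size less than $2^km$.} For each part $F$ of $\Pi$ choose an $a$-cell $B$ that meets it. Given $j$, let $\gamma$ be the part of $w$ in the cell $B$ that lies on side $-\eps_B$ of the span of $j$. This arc avoids $v_j$. If $i\prec_\eps j$, then $\gamma$ meets the $j$-edge of $v_i$ corresponding to $F$ exactly in the points $a_c(i)$ with $c\in F\cap B$. The sum of their signs is independent of $i$, and it is nonzero by Observation~\ref{obs:sum}. By Proposition~\ref{pro:side}, whether $v_j$ comes first on this edge depends only on $j$ and $F$. In a chain of size $2^km$, some $m$ indices agree in this respect for every $F$. They give a homogeneous subsequence, contrary to our assumption.

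\smallskip
\emph{Few orders are feasible.} Suppose that there are $g$ $a$-cells, that $h$ cells contain only $b$-coordinates, and that $\Pi$ has $\varphi$ parts. At most $k-\varphi$ cells contain only $\theta$-coordinates, so
\begin{equation}\label{eq:L}
g\le L\le k+h+(k-\varphi).
\end{equation}
We claim that the number $\nu$ of feasible $\eps$ satisfies
\begin{equation}\label{eq:nu}
\nu\le\min\bigl(2^g,\ 2^\varphi,\ 2^{k-\lceil h/2\rceil}\bigr).
\end{equation}
The first bound is clear. For the second, Observation~\ref{obs:sum} gives one sign for each part of $\Pi$, and these signs determine $\eps$.

For the third, choose a coordinate $b_c$ in each of the $h$ cells. Let $i\prec_\eps j$. By equivalence, $v_j$ and $w$ start on the same side of $v_i$, and both reach the point $x_c(v_j,w)$. So the numbers of coordinates of $a(i)$ to the left of $a_c(j)$ and of $b_c(j)$ have the same parity. The second number is fixed by the division. If $a_c$ is the only $a$-coordinate in its cell $B$, then the first number changes by one when $\eps_B$ changes, and so $\eps_B$ is forced. Suppose that this happens for $h_1$ of the chosen $c$. The other $h-h_1$ lie in cells with at least two $a$-coordinates, so $g\le k-(h-h_1)/2$. At most $g-h_1\le k-h/2$ signs are free, which proves~\eqref{eq:nu}.

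By \eqref{eq:L} and \eqref{eq:nu}, we have $\nu\le2^L$. If $L=k+r$ with $r\ge1$, then $h\ge2r/3$ or $k-\varphi\ge r/3$, and so $\nu\le2^{k-\lceil r/3\rceil}$.

\smallskip
\emph{Raising the level.} Label each $j\in I$ by the sizes of the longest chains ending at $j$, one for each $\eps$. There are at most $Cm^\nu$ labels. Let $I'$ be a largest set of indices with the same label. No two of its members are comparable in any order $\prec_\eps$. So every two have intersecting spans in one of the at most $k+1$ active cells.

Suppose that $|I'|\ge2$. When two spans intersect, the left endpoint of one is interior to the other. By averaging, some point is interior to the spans of at least $(|I'|-1)/(2k+2)$ members of $I'$. For at least a $2^{-3k}$ fraction of these, the same coordinates lie to its left. Adding this point gives a division of level $L+1$ of a set of size at least $|I|/(Cm^\nu)$.

Start with $J$ at level $1$ and repeat. Since $L<3k$, at some level we get $|I'|=1$. Thus $|J|\le Cm^E$, where
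\[
E=\sum_{L=1}^k2^L+\sum_{r\ge1}2^{k-\lceil r/3\rceil}=5\cdot2^k-2.\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:lower}}

We use a geometric form of the stepping-up construction of Erd\H{o}s and Hajnal; compare~\cite{CFPSS}. Put $n=\lfloor m/9k\rfloor$, so that $t=n^{2^{k-1}}$.

It is classical (see~\cite{Kr}) that there are $z_1,\dots,z_t\in\mathbb R^{k-1}$, distinct in each coordinate, with no subsequence of length $n+1$ that is monotone in every coordinate. To obtain them, list the sign vectors as $\eps^1,\dots,\eps^{2^{k-1}}$, and take the points $\sum_r u_r(2n)^{-r}\eps^r$ for $u\in[n]^{2^{k-1}}$ in lexicographic order. In a monotone subsequence, all pairs first differ in the same entry of $u$.

Divide a circle into $k-1$ \emph{sectors}. In sector $c$ place one point for each $d\in[t]$, in the order of the $c$th coordinates of the $z_d$. Replace each point in the first sector by two nearby points. Let $X_d$ be the set of the $k$ points belonging to $d$. Since $k$ is even, there is a smooth function $g_d$ on the circle whose zeros are simple and form $X_d$. For $\sigma\in\{0,1\}^t$, draw the graph of $\sum_d\sigma_d\eta^dg_d$ on the cylinder, regarded as part of the sphere.

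For two such curves $y,y'$, let $\delta(y,y')$ be the first position where their vectors differ. If $\eta>0$ is small, they cross exactly $k$ times, once near each point of $X_{\delta(y,y')}$. A small perturbation removes triple points and gives an arrangement of size $2^t$.

Suppose that $y_1,\dots,y_m$ is a naturally marked woven subarrangement. Repeatedly splitting its vectors at their first difference gives a full binary tree with $m$ leaves. The depth of $y$ in this tree is the number of distinct values $\delta(y,y')$, with $y'$ in the subarrangement.

Call an edge of $y$ in the subarrangement a \emph{repeat} if both its ends are crossings with the same curve. We count repeats in two ways. Near the two points of $X_d$ in the first sector, the curves $y'$ with $\delta(y,y')=d$ are pairwise disjoint. So $y$ crosses them in some order and then in the reverse order. This gives one repeat for each value $d$ that occurs. Every other repeat meets a boundary between sectors. Hence $y$ has between $\dep(y)$ and $\dep(y)+k-1$ repeats.

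On the other hand, let there be $k-\alpha$ backward blocks and $k-\beta$ forward blocks. By Observation~\ref{obs:blocks}, $y_i$ has $\alpha(i-1)+\beta(m-i)$ repeats inside blocks, and at most $2k$ others. Therefore
\[
-(k-1)\le\dep(y_i)-\alpha(i-1)-\beta(m-i)\le2k.
\]
The least depth is at most $\log_2m$, and the greatest lies between $\log_2m$ and $m-1$. As $m$ is large, this forces $\{\alpha,\beta\}=\{0,1\}$. Reversing the pattern if necessary, assume that $\alpha=1$ and $\beta=0$.

Then $y_m$ has depth at least $m-k$. Sort the other curves into classes by increasing value of $\delta(\cdot,y_m)$. There are at least $m-k$ classes, so each has at most $k$ members. If $y_i$ is in the $r$th class, then $r\le\dep(y_i)\le r+k-1$, and so $|r-i|<2k$. Thus $\delta(y_i,y_m)$ is strictly increasing along the multiples $i<m$ of $4k$.

Traverse $y_m$ from the beginning of the first sector. This point splits at most one block. So there is a label $i_0$ such that the crossings with any two curves of label less than $i_0$ appear in one fixed relative order, and likewise for labels greater than $i_0$. Within either range, the points $z_{\delta(y_i,y_m)}$ with $4k\mid i$ are therefore monotone in every coordinate. One range supplies at least $(\lfloor(m-1)/4k\rfloor-1)/2>n$ such points, a contradiction.\qed

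\section{An open question}

Theorem~\ref{thm:bound} determines the exponent of $m$ in $\log f_k(m)$ only up to a factor of $10$. Is there, for every even $k$, an integer $e(k)$ such that $f_k(m)=2^{\Theta(m^{e(k)})}$? If so, what is the limiting behaviour of $e(k)/2^k$?

\end{document}
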